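\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\f}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ga}{\gamma}
\newcommand{\ud}{\overline{\Delta}}

\title{On the growth of L-divisibility chains in dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An increasing sequence of integers is an L-divisibility chain if each term is obtained from the one before by appending primes no smaller than those already present. Lichtman proved that a set of upper $\log\log$ density $\Delta>0$ contains such a chain with at least $(e^{-\gamma}\Delta-o(1))\log\log x$ terms up to $x$, for arbitrarily large $x$, and left open whether this is best possible. We determine the optimal rate for every $\Delta$. It equals $e^{-\gamma}\int_0^{u-1}\rho(v)\,dv$, where $\rho$ is Dickman's function and $\rho(u)=1-\Delta$. It follows that Lichtman's constant $e^{-\gamma}$ cannot be increased, although his bound is not sharp for any single $\Delta>0$. We also identify the extremal sets, and we find the largest Erd\H{o}s sum of a subset of $[2,x]$ with no such chain of more than $k$ terms, up to an error of $O(\sqrt{k})$.
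\end{abstract}

\maketitle

\section{Introduction}

A divisibility chain is a sequence of integers $1<d_1<d_2<\cdots$ in which each term divides the next. In 1935, Erd\H{o}s \cite{erdos35} showed that the sum
\[\f(A,x) \ := \ \sum_{\substack{a\in A\\ 2\le a\le x}}\frac{1}{a\log a}\]
stays bounded as $x\to\infty$ unless $A$ contains a chain of two terms. The following year, Davenport and Erd\H{o}s \cite{DE} found an infinite chain in every set $A$ whose upper $\log\log$ density
\[\ud(A) \ := \ \limsup_{x\to\infty}\frac{\f(A,x)}{\log\log x}\]
is positive. One can then ask how many terms such a chain $D$ can be made to have. We measure this by its growth rate
\[r(D) \ := \ \limsup_{x\to\infty}\frac{|D\cap[1,x]|}{\log\log x}.\]
In 1966, Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ESS} proved that one can arrange $r(D)>0$, and they asked whether one can always arrange $r(D)\ge\ud(A)$. This was confirmed earlier this year by Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite{ABL}.

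Erd\H{o}s's argument detects a relation stronger than divisibility. Write $P(n)$ and $p(n)$ for the largest and smallest prime factors of $n$. Following Lichtman \cite{lichtman}, we call $D$ an \emph{L-divisibility chain}, or L-chain, if
\[p(d_{i+1}/d_i)\ \ge\ P(d_i)\qquad\text{for all } i.\]
In other words, when prime factors are listed in increasing order, each factorization is a prefix of the next. Prefixes of factorizations had been studied earlier by Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS}. In his paper proving the Erd\H{o}s primitive set conjecture, Lichtman \cite{lichtman} showed that every set with $\ud(A)>0$ contains an L-chain $D$ with
\begin{equation}\label{eq:lichtman}
r(D)\ \ge\ e^{-\ga}\,\ud(A),
\end{equation}
where $\ga$ is Euler's constant. He expected this to be best possible for L-chains, but left the question open.

\begin{conjecture}[Lichtman]\label{conj}
The constant $e^{-\ga}=0.561459\ldots$ in \eqref{eq:lichtman} cannot be replaced by a larger one.
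\end{conjecture}

One could also read the question as asking whether \eqref{eq:lichtman} is sharp for each fixed density. We settle both versions by finding the optimal rate. Let $\rho$ be Dickman's function, with $\rho(\infty)=0$. For $0<\Delta\le1$, define
\[G(\Delta)\ :=\ e^{-\ga}\int_0^{u-1}\rho(v)\,dv,\qquad\text{where $u\in(1,\infty]$ satisfies } \rho(u)=1-\Delta.\]
After preparatory estimates in Sections 2 and 3, we prove in Section 4 that every set with $\ud(A)=\Delta$ contains an L-chain with $r(D)\ge G(\Delta)$. In Section 5, we construct a set of natural density $\Delta$ in which every L-chain has $r(D)\le G(\Delta)$, and we show that this set is essentially unique. We will see that
\[G(\Delta)=e^{-\ga}\big(e^{\Delta}-1\big)\quad(\Delta\le\log2),\qquad e^{-\ga}\Delta<G(\Delta)<\Delta\quad(\Delta<1),\qquad G(1)=1.\]
Thus Conjecture \ref{conj} is true, while \eqref{eq:lichtman} can be improved at every positive density. Section 6 treats the finite version of the problem. For instance, if $1\le k\le e^{-\ga}\log\log x$, then the maximum of $\f(A,x)$ over sets with no L-chain of more than $k$ terms is
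\[(\log\log x)\,\log\Big(1+\frac{e^{\ga}k}{\log\log x}\Big)+O\big(\sqrt k\big).\]

Our arguments apply equally well to a family of stronger relations. Fix $\theta\ge0$, and for $a\ge2$ put
\[z(a)\ :=\ \max\{P(a),a^\theta\}.\]
We write $a\prec b$ if $b=ac$ with $c>1$ and $p(c)\ge z(a)$. This relation is transitive, since $a\mid b$ implies $z(a)\le z(b)$. A \emph{$\theta$-chain} is a set, finite or infinite, that is totally ordered by $\prec$. The $0$-chains are the L-chains. The $1$-chains are those in which each quotient has no prime factor below the preceding term. We will find that \eqref{eq:lichtman} holds even for $1$-chains, and that for them it is sharp at every density.

Throughout, sets $A$ consist of integers greater than $1$, the letters $p$ and $q$ denote primes, and $\Omega(n)$ counts prime factors with multiplicity. We set $P(1)=1$ and $p(1)=\infty$. We always take $x\ge3$ and abbreviate $\ell=\log\log x$. Implied constants may depend on $\theta$ but on nothing else.

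\section{Counting Integers with a Large Prime Factor}

For $a\ge2$ and $1\le u\le\infty$, let
\[\beta(a)\ :=\ \frac{\log a}{\log P(a)},\qquad S_u\ :=\ \{a\ge2:\beta(a)\le u\}.\]
The sets $S_u$ will turn out to be extremal, so we first estimate their Erd\H{o}s sums.

Recall that $\rho$ is the continuous function with $\rho(v)=1$ on $[0,1]$ and $v\rho'(v)=-\rho(v-1)$ for $v>1$. It decreases strictly from $1$ to $0$ on $[1,\infty)$, and it satisfies $|\rho'|\le1$ and $\int_0^\infty\rho(v)\,dv=e^\ga$. Let $\Psi(t,y)$ count the positive integers $n\le t$ with $P(n)\le y$. Uniformly for $t\ge y\ge2$, with $v=\log t/\log y$, we have
\begin{equation}\label{eq:psi}
\Psi(t,y)\ =\ t\rho(v)+O\Big(\frac{t}{\log y}\Big),\qquad \Psi(t,y)\ \ll\ te^{-v/2}.
\end{equation}
These facts can be found in \cite[Chapter III.5]{tenenbaum}. Together, the two estimates imply $\rho(v)\ll e^{-v/2}$.

\begin{lemma}\label{lem:tail}
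Uniformly for $v\ge1$,
\[T(v)\ :=\ \sum_{\substack{2\le a\le x\\ \beta(a)>v}}\frac1{a\log a}\ =\ \rho(v)\,\ell+O\big(e^{-v/5}\big).\]
\end{lemma}

\begin{proof}
For $t\ge2$, let $B(t)$ count the integers $2\le a\le t$ with $\beta(a)>v$. Then $B(t)=0$ if $t<2^v$, and $B(t)\le\Psi(t,t^{1/v})$ otherwise. Hence
\begin{equation}\label{eq:B1}
B(t)-t\rho(v)\ \ll\ te^{-v/2}.
\end{equation}
Setting $\eta=(\log t)^{-1/2}$, we claim that also
\begin{equation}\label{eq:B2}
B(t)-t\rho(v)\ \ll\ tv\eta.
\end{equation}
This is trivial if $v\eta\ge\frac14$. Otherwise $\eta<\frac14$, and $y=t^{(1-\eta)/v}$ is at least $2$. Every $a>t^{1-\eta}$ with $P(a)\le y$ has $\beta(a)>v$, so
\[\Psi(t,y)-t^{1-\eta}\ \le\ B(t)\ \le\ \Psi(t,t^{1/v}).\]
Since $t^{1-\eta}=te^{-1/\eta}\le t\eta$ and $\rho(v/(1-\eta))=\rho(v)+O(v\eta)$, the claim follows from \eqref{eq:psi}.

The geometric mean of \eqref{eq:B1} and \eqref{eq:B2} gives $B(t)=t\rho(v)+O\big(te^{-v/5}(\log t)^{-1/4}\big)$. The lemma follows on inserting this into
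\[T(v)\ =\ \frac{B(x)}{x\log x}+\int_2^x B(t)\,\frac{1+\log t}{(t\log t)^2}\,dt.\qedhere\]
\end{proof}

With the convention $1/0=\infty$, define
\[w(v)\ :=\ e^{-\ga}\min\{v,1/\theta\},\qquad W(u)\ :=\ -\int_1^u w(v)\rho'(v)\,dv.\]

\begin{proposition}\label{prop:Su}
Uniformly for $1\le u\le\infty$,
\[\f(S_u,x)\ =\ (1-\rho(u))\,\ell+O(1),\qquad \sum_{\substack{a\in S_u\\ a\le x}}\frac{w(\beta(a))}{a\log a}\ =\ W(u)\,\ell+O(1).\]
\end{proposition}

\begin{proof}
Put $T(\infty)=0$. The first estimate follows from Lemma \ref{lem:tail}, because $\sum_{2\le a\le x}1/(a\log a)=\ell+O(1)$. For the second, write $w(\beta)=w(1)+\int_1^\beta w'(v)\,dv$. The sum then becomes
\[w(1)\f(S_u,x)+\int_1^u w'(v)\big(T(v)-T(u)\big)\,dv.\]
As $0\le w'\le1$, Lemma \ref{lem:tail} shows that this equals
\[\Big(w(1)(1-\rho(u))+\int_1^u w'(v)\big(\rho(v)-\rho(u)\big)\,dv\Big)\ell+O(1).\]
Integration by parts identifies the coefficient of $\ell$ as $W(u)$.
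\end{proof}

We now define $G_\theta$ on $[0,1]$ by
\[G_\theta(1-\rho(u))\ :=\ W(u)\qquad(1\le u\le\infty).\]
This function is continuous and strictly increasing, with $G_\theta(0)=0$ and $G_\theta'(1-\rho(u))=w(u)$. Since $-v\rho'(v)=\rho(v-1)$, we have $G_0=G$, and so $W(u)\le G(1)=1$ for every $\theta$. When $\theta\ge1$, the function $w$ is constant and $G_\theta(\Delta)=e^{-\ga}\Delta/\theta$.

\subsection{Values of $G$}
The derivative of $G$ at $\Delta=1-\rho(u)$ is $e^{-\ga}u$. Thus $G$ is strictly convex, and $e^{-\ga}\Delta<G(\Delta)<\Delta$ for $0<\Delta<1$. For $1\le u\le2$ we have $\rho(u)=1-\log u$, which gives
\begin{equation}\label{eq:closed}
G(\Delta)\ =\ e^{-\ga}\big(e^\Delta-1\big)\qquad(0\le\Delta\le\log2).
\end{equation}
At $u=3$ we get $G=e^{-\ga}(3-2\log2)$. The following values, truncated to four places, compare $G$ with \eqref{eq:lichtman}.
\[\begin{array}{c|cccccc}
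\Delta & 0.1 & 0.25 & 0.5 & \log2 & 1-\rho(3)=0.9513\ldots & 1\\ \hline
e^{-\ga}\Delta & 0.0561 & 0.1403 & 0.2807 & 0.3891 & 0.5341 & 0.5614\\
G(\Delta) & 0.0590 & 0.1594 & 0.3642 & 0.5614 & 0.9060 & 1
\end{array}\]

\section{Densities of Sifted Multiples}

The multiples $ac$ of $a$ with $p(c)\ge z(a)$ have natural density
\[g(a)\ :=\ \frac1a\prod_{p<z(a)}\Big(1-\frac1p\Big).\]
Any two of these sets of multiples are either nested or disjoint. For $\theta=0$, this observation underlies the work of Erd\H{o}s \cite{erdos35} and its refinements by Lichtman and Pomerance \cite{LP} and Lichtman \cite{lichtman}. We express it in the standard probabilistic model for prime factors.

Let the variables $X_p$ be independent, with $\Prob(X_p\ge j)=p^{-j}$ for integers $j\ge0$. List the primes in nondecreasing order as $q_1\le q_2\le\cdots$, with each $p$ repeated $X_p$ times. By the Borel--Cantelli lemma the list is almost surely infinite, and we discard the null set where it is not. For $a\ge2$, let $E_a$ be the event that
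\[a=q_1\cdots q_j\quad\text{and}\quad q_{j+1}\ge z(a),\qquad\text{where } j=\Omega(a).\]

\begin{lemma}\label{lem:events}
Let $2\le a<b$.
\begin{enumerate}
\item[(i)] We have $\Prob(E_a)=g(a)$.
\item[(ii)] Conditional on $E_a$, the list $(q_j)_{j>\Omega(a)}$ has the same distribution as the unconditioned list with its terms below $z(a)$ deleted.
\item[(iii)] If $a\prec b$, then $E_b\subseteq E_a$. Otherwise $E_a$ and $E_b$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_p$ be the exponent of $p$ in $a$. Since $z(a)\ge P(a)$, the event $E_a$ says that $X_p=\nu_p$ for $p<z(a)$ and $X_p\ge\nu_p$ for $p\ge z(a)$. This gives (i). Conditional on $E_a$, the variables $X_p-\nu_p$ with $p\ge z(a)$ are independent and have the original geometric distributions, which gives (ii).

If $a\prec b$ and $E_b$ occurs, then $a$ is the product of the first $\Omega(a)$ terms of the list, and the next term is $p(b/a)\ge z(a)$. So $E_a$ occurs. Conversely, if both events occur, then $a\mid b$ and $p(b/a)=q_{\Omega(a)+1}\ge z(a)$, so $a\prec b$.
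\end{proof}

Next we compare $g(a)$ with $1/(a\log a)$. When $\theta=0$, the constant in \eqref{eq:lichtman} results from replacing $\log P(a)$ by $\log a$ in this comparison. We keep their ratio $\beta(a)$ instead.

\begin{lemma}\label{lem:g}
We have $g(a)\gg1/(a\log a)$, and
\begin{equation}\label{eq:gw}
\sum_{a\ge2}\Big|g(a)-\frac{w(\beta(a))}{a\log a}\Big|\ \ll\ 1.
\end{equation}
Moreover,
\begin{equation}\label{eq:gsums}
\sum_{P(a)=p}g(a)\ \ll\ \frac1p,\qquad \sum_{\substack{a>x\\ P(a)\le x}}g(a)\ \ll\ 1.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\log z(a)=\max\{1/\beta(a),\theta\}\log a$. Mertens' product formula gives $g(a)\asymp1/(a\log z(a))$, which proves the first assertion. More precisely, it gives
\[g(a)\ =\ \frac{e^{-\ga}}{a\log z(a)}\Big(1+O\Big(\frac1{\log z(a)}\Big)\Big)\ =\ \frac{w(\beta(a))}{a\log a}+O\Big(\frac1{a\log^2P(a)}\Big).\]
By Euler products and Mertens' estimates,
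\begin{align*}
\sum_{P(a)=p}\frac1a\ &=\ \frac1p\prod_{q\le p}\Big(1-\frac1q\Big)^{-1}\ \ll\ \frac{\log p}p,\\
\sum_{P(a)=p}\frac{\log a}a\ &=\ \frac1p\prod_{q\le p}\Big(1-\frac1q\Big)^{-1}\Big(\log p+\sum_{q\le p}\frac{\log q}{q-1}\Big)\ \ll\ \frac{\log^2p}p.
\end{align*}
The first line shows that the sum in \eqref{eq:gw} is $\ll\sum_p1/(p\log p)\ll1$. Since $g(a)\ll1/(a\log P(a))$, it also gives the first bound in \eqref{eq:gsums}. The second line gives
\[\sum_{\substack{a>x\\ P(a)\le x}}g(a)\ \le\ \sum_{p\le x}\ \sum_{P(a)=p}g(a)\frac{\log a}{\log x}\ \ll\ \frac1{\log x}\sum_{p\le x}\frac{\log p}p\ \ll\ 1.\qedhere\]
\end{proof}

\section{A Lower Bound for the Growth Rate}

By Lemma \ref{lem:events}(iii), the random set
\[D_A\ :=\ \{a\in A: E_a\text{ occurs}\}\]
is a $\theta$-chain in $A$, and $\E|D_A\cap[1,x]|=\sum_{a\in A,\,a\le x}g(a)$. We first pass from this expectation to a single chain. A random chain is used for the same purpose in \cite{ABL}, where it is built from the von Mangoldt function and need not be an L-chain.

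\begin{lemma}\label{lem:fatou}
Every set $A$ contains a $\theta$-chain $D$ with
\[r(D)\ \ge\ \limsup_{x\to\infty}\frac1\ell\sum_{\substack{a\in A\\ a\le x}}g(a).\]
\end{lemma}

\begin{proof}
Call the right side $s$, and put $Y_x=|D_A\cap[1,x]|/\ell$. The numerator is at most $\sum_{p\le x}X_p$, whose mean and variance are both $\ell+O(1)$. So there is a constant $C$ with $\E Y_x^2\le C$ for all large $x$, and in particular $s$ is finite.

Choose $x_i\to\infty$ with $\E Y_{x_i}\to s$. For $K>0$ we have $\min\{Y_x,K\}\ge Y_x-Y_x^2/K$. Fatou's lemma, applied to $K-\min\{Y_{x_i},K\}$, therefore gives
\[\E\limsup_{i\to\infty}Y_{x_i}\ \ge\ \limsup_{i\to\infty}\E\min\{Y_{x_i},K\}\ \ge\ s-\frac CK.\]
Letting $K\to\infty$, we see that $\limsup_iY_{x_i}\ge s$ for some outcome. For that outcome, $r(D_A)\ge s$.
\end{proof}

It remains to minimize $\sum g(a)$ for a given Erd\H{o}s sum. Since $w$ is nondecreasing, \eqref{eq:gw} suggests using the integers with the smallest values of $\beta$. The next identity makes this precise. We write $\triangle$ for symmetric difference.

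\begin{proposition}\label{prop:identity}
For every set $A$ and every $1\le u<\infty$,
\[\sum_{\substack{a\in A\\ a\le x}}g(a)\ =\ W(u)\,\ell+w(u)\Big(\f(A,x)-(1-\rho(u))\,\ell\Big)+\sum_{\substack{a\in A\triangle S_u\\ a\le x}}\frac{|w(\beta(a))-w(u)|}{a\log a}+O\big(w(u)\big).\]
\end{proposition}

\begin{proof}
Put $\delta(a)=\big(w(\beta(a))-w(u)\big)/(a\log a)$. Then $\delta(a)\le0$ for $a\in S_u$, and $\delta(a)\ge0$ for $a\notin S_u$. With all sums restricted to $a\le x$, the estimate \eqref{eq:gw} gives
\[\sum_{a\in A}g(a)-w(u)\f(A,x)\ =\ \sum_{a\in A}\delta(a)+O(1)\ =\ \sum_{a\in S_u}\delta(a)+\sum_{a\in A\triangle S_u}|\delta(a)|+O(1).\]
By Proposition \ref{prop:Su}, the sum over $S_u$ equals $W(u)\ell-w(u)(1-\rho(u))\ell+O(1+w(u))$. Finally, $w(u)\ge w(1)\gg1$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\ud(A)=\Delta>0$, then $A$ contains an infinite $\theta$-chain $D$ with $r(D)\ge G_\theta(\Delta)$. In particular, $A$ contains an infinite L-chain with $r(D)\ge G(\Delta)$.
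\end{theorem}

\begin{proof}
Let $D$ be the chain from Lemma \ref{lem:fatou}. Dropping the nonnegative sum over $A\triangle S_u$ in Proposition \ref{prop:identity}, we obtain
\[r(D)\ \ge\ W(u)+w(u)\big(\Delta-1+\rho(u)\big)\]
for every finite $u\ge1$. If $\Delta<1$, choose $u$ with $\rho(u)=1-\Delta$. If $\Delta=1$, the last term is nonnegative, and we let $u\to\infty$. In either case $r(D)\ge G_\theta(\Delta)>0$, so $D$ is infinite.
\end{proof}

\section{Sets with the Smallest Growth Rate}

The set $S_u$ itself contains L-chains with $r(D)>W(u)$; when $u=\infty$, the powers of $2$ are an example. However, a chain is confined to the predecessors of its later terms. It will therefore be enough to delete the elements with too many predecessors in $S_u$, and a variance estimate will show that these are rare.

\subsection{Bounds for the Variance}
Fix $1\le u\le\infty$, and let
\[N\ :=\ \#\{a\in S_u: P(a)\le x,\ E_a\text{ occurs}\}.\]
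By Proposition \ref{prop:Su} and Lemma \ref{lem:g},
\begin{equation}\label{eq:mean}
\E N\ =\ W(u)\,\ell+O(1).
\end{equation}
For $\theta=0$ and fixed $u$, the normal order of the analogous count of prefixes of an integer goes back to Erd\H{o}s \cite{erdos69} and Bovey \cite{bovey}. We need all $\theta$ and uniformity in $u$, so we argue directly.

Given $z\ge2$, let $t_1\le t_2\le\cdots$ be the terms of the list $(q_j)$ that are at least $z$, and put $c_j=t_1\cdots t_j$. For an integer $a\ge1$, call an index $j\ge1$ \emph{$a$-good} if
\[ac_j\le t_j^{\,u}\qquad\text{and}\qquad(ac_j)^\theta\le t_{j+1},\]
the first condition being vacuous when $u=\infty$. Let $R(a,z)$ be the expected number of $a$-good indices $j$ with $t_j\le x$. We show that this depends only weakly on $a$.

\begin{lemma}\label{lem:R}
We have
\[0\ \le\ R(1,z)-R(a,z)\ \ll\ 1+\frac{\log a}{\log z}.\]
\end{lemma}

\begin{proof}
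Every $a$-good index is $1$-good, which gives the first inequality. If $j\ge2$ is $1$-good but not $a$-good, then
\[c_{j-1}\le t_j^{\,u-1}<ac_{j-1}\qquad\text{or}\qquad c_j^{\,\theta}\le t_{j+1}<(ac_j)^\theta.\]
The first alternative requires $1<u<\infty$, and the second requires $\theta>0$. The index $j=1$ contributes at most $1$. So it suffices to bound, uniformly in $\kappa>0$, the expected number of $i\ge1$ for which
\begin{equation}\label{eq:window}
c_i^{\,\kappa}\ \le\ t_{i+1}\ <\ (ac_i)^\kappa.
\end{equation}
Given $t_1,\ldots,t_i$, the next term equals a prime $p\ge t_i$ with probability $\frac1p\prod_{t_i\le q<p}(1-\frac1q)\le\frac1p$. We sum this over $\max\{t_i,c_i^\kappa\}\le p<(ac_i)^\kappa$ using Mertens' estimate. The conditional probability of \eqref{eq:window} is then at most
\[\log\frac{\log ac_i}{\log c_i}+O\Big(\frac1{\log t_i}\Big)\ \ll\ \frac{1+\log a}{\log t_i}.\]
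The lemma follows, because
\[\E\sum_{i\ge1}\frac1{\log t_i}\ =\ \sum_{p\ge z}\frac1{(p-1)\log p}\ \ll\ \frac1{\log z}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:var}
Uniformly in $u$ and $x$, we have $\operatorname{Var}N\ll\E N$.
\end{proposition}

\begin{proof}
In the sums below, $a$ and $b$ range over the elements of $S_u$ whose largest prime factor is at most $x$.

Fix $z\ge2$ and let $m=\prod_{p<z}p^{X_p}$, which is independent of $(t_j)$. The initial products of the list $(q_j)$ whose largest prime factor is at least $z$ are the numbers $mc_j$. Such a number lies in $S_u$, and its event $E_{mc_j}$ occurs, exactly when $j$ is $m$-good. Hence
\[\E R(m,z)\ =\ \sum_{b:\,P(b)\ge z}g(b).\]
Since $\E\log m=\sum_{p<z}(\log p)/(p-1)\ll\log z$, Lemma \ref{lem:R} yields
\begin{equation}\label{eq:R1}
R(1,z)\ \le\ \sum_{b:\,P(b)\ge z}g(b)+O(1).
\end{equation}

Now fix $a$. By Lemma \ref{lem:events}(ii), the expected number of $b>a$ for which $E_b$ occurs, conditional on $E_a$, is $R(a,z(a))$. By Lemma \ref{lem:R}, \eqref{eq:R1} and the first bound in \eqref{eq:gsums},
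\[R(a,z(a))\ \le\ R(1,z(a))\ \le\ \sum_{b:\,P(b)>P(a)}g(b)+O(1).\]
Therefore
\[\E N^2\ =\ \E N+2\sum_ag(a)R(a,z(a))\ \le\ 2\sum_{P(a)<P(b)}g(a)g(b)+O(\E N)\ \le\ (\E N)^2+O(\E N).\qedhere\]
\end{proof}

\subsection{An Upper Bound for the Growth Rate}
For $a\in S_u$, let
\[h(a)\ :=\ \#\{b\in S_u: b\prec a\text{ or }b=a\}.\]
A $\theta$-chain in $S_u$ with largest element $a$ has at most $h(a)$ terms.

\begin{theorem}\label{thm:upper}
For every $0<\Delta\le1$ there is a set $A$ of natural density $\Delta$ in which every $\theta$-chain $D$ satisfies
\[|D\cap[1,x]|\ \le\ G_\theta(\Delta)\log\log x+(\log\log x)^{2/3}\qquad(x\ge3).\]
In particular, $\ud(A)=\Delta$ and $r(D)\le G_\theta(\Delta)$, so Theorem \ref{thm:lower} is sharp for all $\Delta$ and $\theta$.
\end{theorem}

\begin{proof}
Choose $u\in(1,\infty]$ with $\rho(u)=1-\Delta$, and let
\[A\ :=\ \big\{a\in S_u:\ a\ge3,\ h(a)\le W(u)\log\log a+(\log\log a)^{2/3}\big\}.\]
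The bound on chains follows by considering the largest element of $D\cap[1,x]$. The set $S_u$ has natural density $\Delta$, by \eqref{eq:B2} if $u$ is finite and trivially otherwise. We show that $S_u\setminus A$ has density zero. Then $A$ has natural density $\Delta$, and $\ud(A)=\Delta$ by partial summation.

Let $x$ be large and put $y=x^{1/\sqrt\ell}$. Suppose that $a\in S_u\setminus A$ and $\sqrt x<a\le x$, so that $h(a)>W(u)\ell+\ell^{2/3}-O(1)$. Write $a=mc$ with $P(m)\le y<p(c)$, and note that $\Omega(c)\le\sqrt\ell$. Each $b$ counted by $h(a)$ is the product of the $\Omega(b)$ smallest prime factors of $a$. So at most $\sqrt\ell+1$ of them have $\Omega(b)\ge\Omega(m)$, and the others satisfy $b\prec m$. Thus
\begin{equation}\label{eq:bad}
\#\{b\in S_u:b\prec m\}\ \ge\ W(u)\,\ell+\tfrac12\ell^{2/3}.
\end{equation}

The sum of $\log m$ over all $a\le x$ is at most $x\sum_{p\le y}(\log p)/(p-1)\ll x\log y$. Hence only $O(x/\sqrt\ell)$ integers $a\le x$ have $m>\sqrt x$.

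Now fix $m\le\sqrt x$ with $P(m)\le y$. We use the standard sieve bound $\#\{c\le t:p(c)>y\}\ll t/\log y$, valid for $t\ge y\ge2$ (see \cite[Chapter III.6]{tenenbaum}). It shows that the number of choices for $c$ is
\[\ll\ \frac{x}{m\log y}\ \ll\ \frac xm\prod_{p\le y}\Big(1-\frac1p\Big)\ =\ x\,\Prob\Big(\prod_{p\le y}p^{X_p}=m\Big).\]
The events on the right are disjoint as $m$ varies, and on each of them $E_b$ occurs for every $b\prec m$. Summing over the $m$ that satisfy \eqref{eq:bad}, we find that the number of remaining $a$ is
\[\ll\ x\,\Prob\big(N\ge W(u)\ell+\tfrac12\ell^{2/3}\big)\ \ll\ x\,\ell^{-1/3},\]
by \eqref{eq:mean}, Proposition \ref{prop:var} and Chebyshev's inequality. So $S_u\setminus A$ has $o(x)$ elements up to $x$.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} is true.
\end{corollary}

\begin{proof}
By \eqref{eq:closed}, $G(\Delta)/\Delta\to e^{-\ga}$ as $\Delta\to0$. Given $C>e^{-\ga}$, choose $\Delta>0$ with $G(\Delta)<C\Delta$. Theorem \ref{thm:upper} with $\theta=0$ provides a set $A$ in which every L-chain has $r(D)<C\,\ud(A)$.
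\end{proof}

\subsection{The Extremal Sets}
For L-chains, the example above is the only one up to a set of $\log\log$ density zero.

\begin{theorem}
Let $0<\Delta<1$ and $\rho(u)=1-\Delta$. Suppose that $\f(A,x)\sim\Delta\log\log x$, and that every L-chain $D\subseteq A$ has $r(D)\le G(\Delta)$. Then $\ud(A\triangle S_u)=0$.
\end{theorem}

\begin{proof}
Take $\theta=0$. Lemma \ref{lem:fatou} gives $\sum_{a\in A,\,a\le x}g(a)\le(W(u)+o(1))\ell$. Proposition \ref{prop:identity} then implies
\[\sum_{\substack{a\in A\triangle S_u\\ a\le x}}\frac{|\beta(a)-u|}{a\log a}\ =\ o(\ell).\]
Fix $0<\varepsilon<u-1$. The elements of $A\triangle S_u$ with $|\beta(a)-u|\ge\varepsilon$ contribute $o(\ell)$ to its Erd\H{o}s sum. By Lemma \ref{lem:tail}, the others contribute at most $\big(\rho(u-\varepsilon)-\rho(u+\varepsilon)\big)\ell+O(1)$. Now let $\varepsilon\to0$.
\end{proof}

\section{The Erd\H{o}s Sum of a Set without Long Chains}

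Let $M_\theta(x,k)$ be the maximum of $\f(A,x)$ over sets $A\subseteq[2,x]$ that contain no $\theta$-chain of more than $k$ terms. For such a set $|D_A|\le k$ always, and so
\begin{equation}\label{eq:k}
\sum_{a\in A}g(a)\ \le\ k.
\end{equation}
When $\theta=0$, combining this with \eqref{eq:gw} and the trivial bound $\beta(a)\ge1$ gives $M_0(x,k)\le e^\ga k+O(1)$. Our last result shows that, for $k\to\infty$, this is asymptotically correct precisely when $k=o(\log\log x)$.

\begin{theorem}\label{thm:finite}
Let $k$ be an integer with $1\le k\le G_\theta(1)\log\log x$, and define $\Delta$ by $G_\theta(\Delta)=k/\log\log x$. Then
\[\Delta\log\log x-O\big(\sqrt k\big)\ \le\ M_\theta(x,k)\ \le\ \Delta\log\log x+O(1).\]
\end{theorem}

\begin{proof}
Choose $u$ with $\rho(u)=1-\Delta$, so that $W(u)\ell=k$. The upper bound is trivial if $\Delta=1$. Otherwise $u$ is finite, and for every admissible set $A$, Proposition \ref{prop:identity} and \eqref{eq:k} give
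\[w(u)\big(\f(A,x)-\Delta\ell\big)\ \le\ O\big(w(u)\big).\]
Dividing by $w(u)$ proves the upper bound.

For the lower bound, take $A=\{a\in S_u:a\le x,\ h(a)\le k\}$, which has no $\theta$-chain of more than $k$ terms. If $a\in S_u$ and $E_a$ occurs, then Lemma \ref{lem:events}(iii) shows that $a$ is the $h(a)$-th smallest element of $D_{S_u}$. So at most $\max\{N-k,0\}$ elements $a\le x$ of $D_{S_u}$ have $h(a)>k$. By Lemma \ref{lem:g}, \eqref{eq:mean} and Proposition \ref{prop:var},
\[\f(S_u,x)-\f(A,x)\ \ll\ \sum_{\substack{a\in S_u,\ a\le x\\ h(a)>k}}g(a)\ \le\ \E|N-k|\ \le\ \sqrt{\operatorname{Var}N}+|\E N-k|\ \ll\ \sqrt k.\]
Since $\f(S_u,x)=\Delta\ell+O(1)$ by Proposition \ref{prop:Su}, the proof is complete.
\end{proof}

When $\theta=0$ and $k\le e^{-\ga}\log\log x$, equation \eqref{eq:closed} gives $\Delta=\log(1+e^\ga k/\log\log x)$. This is the formula stated in the introduction.

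\end{document}
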